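\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NT}{\mathbb{T}_\theta^2}
\newcommand{\CNT}{C^\infty(\mathbb{T}_\theta^2)}
\newcommand{\vphi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\dep}{\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Functional relations that determine the terms $a_{2n}$]{Functional relations that determine all terms $a_{2n}$ in the heat kernel expansion of the noncommutative two torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

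\begin{abstract}
Connes and Fathizadeh proved that the functions describing the heat coefficient $a_4$ of a conformally flat noncommutative two torus satisfy a family of functional relations, on which cyclic groups act. We show that these relations have an infinite dimensional space of solutions, and we enlarge them, for every $n\geq 1$, to a finite system that determines $a_{2n}$ up to a constant factor. The cyclic groups are replaced by symmetric groups, and relations expressing conformal covariance are added. The permutation relations alone have an explicit finite dimensional space of solutions. Together with the commutative formula for the heat coefficient they determine $a_2$ and $a_4$, but they do not determine $a_{2n}$ for any $n\geq 10$. We also find, in all orders, the exact denominators of the local functions and the linear relations among them. This confirms a prediction of Connes and Fathizadeh and answers one of their questions.
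\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The heat coefficients of a Riemannian manifold can be approached by symbolic calculus, or by invariance theory, which lists the expressions allowed by the symmetries of the problem and leaves finitely many constants to be found. On a noncommutative space the conformal factor does not commute with its derivatives, and these constants become functions of the modular automorphism. An invariance theory must then consist of functional relations, and one wants relations that are strong enough to determine the functions.

We study this problem for the noncommutative two torus $\NT$, with the flat metric perturbed by a Weyl factor $e^h$ as in \cite{CT}. The Laplacian $\triangle_\vphi$ of this metric has a small-time expansion
\begin{equation}\label{heat}
\Tr\big(a\exp(-t\triangle_\vphi)\big)\sim\sum_{n\geq0}\vphi_0(a\,a_{2n})\,t^{n-1},\qquad a\in\CNT .
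\end{equation}
The term $a_2$ was calculated in \cite{CM,FK}, and Connes and Moscovici \cite{CM} found a functional relation between its two functions. Connes and Fathizadeh \cite{CF} calculated $a_4$ in terms of twenty functions $K_1,\dots,K_{20}$. Their main theorem \cite[Theorem 3.1]{CF} is a family of relations among these functions, obtained by computing a gradient in two ways, which they used to check the calculation. They also predicted the shape of the functions in higher orders \cite[\S10]{CF}, and asked for a conceptual explanation of further relations that they had observed in the final formulas \cite[\S12]{CF}.

The role of divided differences in this subject was explained by Lesch \cite{Les}. Liu \cite{Liu1,Liu2} extended the relation for $a_2$ to higher dimensions and described the variational calculus by operators modeled on the cyclic category. Iochum and Masson \cite{IM} calculated $a_4$ for nonminimal Laplace type operators. Building on \cite{SZ}, van Nuland, Sukochev and Zanin \cite{NSZ} gave a recursive formula for all heat coefficients in all dimensions, from which the rationality of the local functions can be read off. Thus the terms $a_{2n}$ can be computed, and the variational origin of the known relations is understood. To our knowledge, no system of relations was known to characterize them.

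Our main result, Theorem \ref{main}, provides such a system in every order. We attach to a local expression a sequence of symbols $F_m(y_0,\dots,y_m)$. The relations of \cite[Theorem 3.1]{CF} say exactly that the symbols associated with $a_4$ are invariant under cyclic permutations. The symbols of each $a_{2n}$ are in fact invariant under all permutations, and $a_{2n}$ satisfies a second family of relations, which comes from holomorphic changes of coordinates. We prove that these two families have only one solution up to a constant factor. The unknown functions are arbitrary smooth functions with the appropriate behavior under scaling and rotations; no rationality is assumed.

Some of the ingredients have counterparts in physics. The symbols of $a_{2n}$ are Taylor coefficients of massive one-loop Feynman integrals, whose parametric form and permutation symmetry are standard. Loebbert, Miczajka, M\"uller and M\"unkler \cite{LMMM} combined this symmetry with momentum space conformal symmetry to obtain two-point differential equations, and determined several integrals with two and three points from their symmetries. The case $k=1$ of Lemma \ref{twopoint} below is an equation of this kind. The kernel $C_{ab}$ of Section \ref{structure} is the covariance of the Brownian bridge, familiar from the worldline approach to heat expansions \cite{Sch}.

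In Section \ref{prelim} we introduce local expressions and their symbols. In Section \ref{relations} we present the functional relations and the main theorems. Section \ref{tools} treats gradients and holomorphic changes of coordinates. In Section \ref{calculation} we calculate the symbols of $a_{2n}$ and verify the relations. The converse occupies Section \ref{permutation}, where the permutation relations are solved, and Section \ref{conformal}, where the conformal relations are imposed.

In Section \ref{commutative} we ask whether the conformal relations can be replaced by the knowledge of the commutative heat coefficient. This is so for $a_2$ and $a_4$, while a period polynomial of the cusp form of weight $12$ shows that it fails from $a_{20}$ on. In Section \ref{structure} we determine the denominators of the local functions and the linear relations among them. Section \ref{conclusions} contains our conclusions.

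\section{Preliminaries}\label{prelim}

The algebra $\CNT$ consists of the rapidly decaying series in two unitaries with $VU=e^{2\pi i\theta}UV$. It carries the canonical derivations $\delta_1,\delta_2$ and the invariant trace $\vphi_0$. We put
\[
\partial=\delta_1-i\delta_2,\qquad \bar\partial=\delta_1+i\delta_2,\qquad \triangle=\partial\bar\partial,\qquad \triangle_\vphi=e^{h/2}\triangle e^{h/2},
\]
where $h=h^*\in\CNT$, and we write $\nabla=[\,\cdot\,,h]$. It will be convenient to use the variable
\[
v=e^{-h}.
\]

\subsection{Local expressions}

For a smooth function $f(x_0,\dots,x_m)$ of positive variables we denote by $f(v)(\rho_1,\dots,\rho_m)$ the usual multivariable functional calculus \cite{Les}. It is continuous in $f$ for the $C^\infty$ topology, and equals $f_0(v)\rho_1f_1(v)\cdots\rho_mf_m(v)$ when $f=\prod f_j(x_j)$. Divided differences are denoted by square brackets. A \emph{local expression of order $N$} is a formal sum
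\begin{equation}\label{local}
F[v]=\sum_m\sum_{\alpha}F_\alpha(v)(\delta^{\alpha_1}v,\dots,\delta^{\alpha_m}v),
\end{equation}
where the $F_\alpha$ are smooth and $\alpha=(\alpha_1,\dots,\alpha_m)$ runs over the sequences of nonzero multi-indices in $\Z_{\geq0}^2$ with $\sum|\alpha_j|=N$.

Local expressions can be multiplied, and differentiated by the Leibniz rule and the rule $\delta_j(f(v))=f[x_0,x_1](v)(\delta_jv)$. Those with polynomial $F_\alpha$ span the free algebra on the letters $\delta^\beta v$. They are dense, so an identity that is continuous in $F$ need only be checked for them.

A local expression can also be evaluated on a smooth function $v$ from an open subset of the plane to the positive definite matrices, with $\delta_j$ equal to $-i$ times the $j$-th partial derivative. These values determine the $F_\alpha$. Indeed, take $v(0)=\diag(x_0,\dots,x_m)$. Then $F[v](0)$ is a polynomial in the derivatives of $v$ at $0$, and it extends uniquely from Hermitian to complex values of these derivatives. If $\delta^\beta v(0)$ is the sum of the matrix units $e_{j-1,j}$ with $\alpha_j=\beta$, its $(0,m)$ entry is $F_\alpha(x_0,\dots,x_m)$. As in \cite{CF}, the functions that describe $a_{2n}$ are those produced by the symbolic calculus, which is the same for $\CNT$ and for matrix valued functions. An identity between local expressions always means an identity between their functions.

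\subsection{Symbols}

Let $F$ be polynomial, and substitute $v=x+w$, where $x$ is a letter with $\delta_jx=0$. Then
\begin{equation}\label{taylor}
F[x+w]=\sum_m\sum_{\alpha}F_\alpha(x)(\delta^{\alpha_1}w,\dots,\delta^{\alpha_m}w),
\end{equation}
where the $\alpha_j$ may now be zero. If none is zero, $F_\alpha$ is the function in \eqref{local}. If $\alpha_j=0$ and $\alpha'$ is obtained by deleting it, then $F_\alpha=F_{\alpha'}(x_0,\dots,[x_{j-1},x_j],\dots,x_m)$. We use this rule to define all the $F_\alpha$ for any local expression. The \emph{symbols} of $F$ are
\[
F_m(y_0,\dots,y_m)=\sum_\alpha F_\alpha(x_0,\dots,x_m)\,p_1^{\alpha_1}\cdots p_m^{\alpha_m},
\]
where
\[
y_j=(x_j,P_j)\in\R_{>0}\times\R^2,\qquad p_j=P_{j-1}-P_j .
\]
They are homogeneous polynomials of degree $N$ in the $P_j$, invariant under a common translation. When $P_{j-1}=P_j$ they satisfy
\begin{equation}\label{D}
F_m(y_0,\dots,y_m)=\frac{F_{m-1}(\dots,\widehat{y_j},\dots)-F_{m-1}(\dots,\widehat{y_{j-1}},\dots)}{x_{j-1}-x_j}.
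\end{equation}
Conversely, a sequence of smooth functions with these properties is the sequence of symbols of a unique local expression: one reads off the coefficients of the monomials that involve all the $p_j$. In particular $F$ is determined by the $F_m$ with $m\leq N$.

Now let $\delta_1,\delta_2$ act on matrices as the commutators with the two components of $\diag(P_0,\dots,P_m)$. If $v$ is a matrix with diagonal part $x=\diag(x_0,\dots,x_m)$ and $F$ is polynomial, \eqref{taylor} gives
\begin{equation}\label{paths}
F[v]_{ab}=\sum_{a=i_0\neq i_1\neq\dots\neq i_r=b}F_r(y_{i_0},\dots,y_{i_r})\,v_{i_0i_1}\cdots v_{i_{r-1}i_r}.
\end{equation}
For upper triangular $v$ with positive diagonal, this evaluation extends by continuity to all local expressions, and it respects products and derivations. In particular
\begin{equation}\label{opitz}
F_m(y_0,\dots,y_m)=F[X]_{0m},\qquad X=\diag(x_0,\dots,x_m)+\sum_{j=1}^me_{j-1,j}.
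\end{equation}
In order zero this is the formula of Opitz \cite{Op} for divided differences.

\section{The terms $a_{2n}$ and their functional relations}\label{relations}

From now on $n\geq1$. We write
\[
a_{2n}=v^{1/2}\,b_n[v]\,v^{1/2},
\]
where $b_n$ is a local expression of order $2n$. We call a local expression $F$ of order $2n$ \emph{admissible} if $F[cv]=c^{-n}F[v]$ for $c>0$, and $F$ is invariant under rotations of $(\delta_1,\delta_2)$. Equivalently, $F_m$ is homogeneous of degree $-n-m$ in the $x_j$, and each term of $F$ contains $n$ derivatives $\partial$ and $n$ derivatives $\bar\partial$. We consider three families of relations for admissible expressions.

\subsection{The gradient relations}

The gradient of a local expression $A$ is the local expression that the Leibniz rule, the trace property and integration by parts produce in the formula
\[
\dep\vphi_0(A[v+\vep w])=\vphi_0\big(w\,(\grad A)[v]\big).
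\]
The gradient relations are
\begin{equation}\label{G}
\grad(vF)=(1-n)F.\tag{G}
\end{equation}
The relations of \cite[Theorem 3.1]{CF} are obtained by comparing the functions on the two sides of
\[
\dep\vphi_0\big(a_4(h+\vep a)\big)=\frac12\vphi_0(\widetilde a\,a_4),\qquad \widetilde a=\int_{-1}^1e^{uh/2}ae^{-uh/2}\,du .
\]
The corresponding variation of $v$ is $w=-\frac12v^{1/2}\,\widetilde a\,v^{1/2}$. So they are the relations \eqref{G} for $n=2$, written in the variable $h$.

\subsection{The permutation relations}

These are
\begin{equation}\label{S}
F_m(y_{\sigma(0)},\dots,y_{\sigma(m)})=F_m(y_0,\dots,y_m),\qquad \sigma\in S_{m+1},\quad m\leq 2n+1.\tag{S}
\end{equation}
Comparing coefficients of monomials in the $P_j$ turns them into finitely many linear finite difference relations among the $F_\alpha$. For example, if $n=1$ and $F=f(v)(\triangle v)+\sum_jg(v)(\delta_jv,\delta_jv)$, the coefficients of $P_0\cdot P_2$ and $P_0\cdot P_3$ in $F_3$ give
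\[
g(x_0,x_1,[x_2,x_3])=g(x_0,[x_1,x_2],x_3)+g(x_0,[x_1,x_3],x_2).
\]

\subsection{The conformal relations}

For $k\geq1$ let $L_k$ be the derivation of the algebra of local expressions that vanishes on functions of $v$ and satisfies
\begin{equation}\label{Lk}
L_k(\partial^a\bar\partial^bv)=\frac{(a+1)!}{(a-k)!}\,\partial^{a-k}\bar\partial^bv,
\end{equation}
the right side being zero for $a<k$. Exchanging $\partial$ and $\bar\partial$ defines $\bar L_k$. The conformal relations are
\begin{equation}\label{Cf}
L_kF=\bar L_kF=0,\qquad 1\leq k\leq n.\tag{C}
\end{equation}
For $k>n$ they hold automatically. Since $L_k$ sends $\partial^kv$ to a multiple of $v$, they involve the restrictions of the functions to the hyperplanes $x_{j-1}=x_j$. In the notation of \cite{CF}, two of the conformal relations for $a_4$ are
\[
K_6(0,s)+K_7(s,0)=4K_2(s),\qquad K_3(0,s)+K_3(s,0)=0 .
\]

\subsection{The main theorems}

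\begin{theorem}\label{main}
Let $n\geq1$.
\begin{enumerate}
\item The expression $b_n$ is admissible and satisfies \eqref{S} and \eqref{Cf}. The relations \eqref{S} imply \eqref{G}.
\item Every admissible local expression of order $2n$ that satisfies \eqref{S} and \eqref{Cf} is a constant multiple of $b_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{formula} and \ref{covariance} show that $b_n$ satisfies the relations. By Proposition \ref{classification}, all the symbols of a solution of \eqref{S} are symmetric, so \eqref{G} follows from Lemma \ref{cyclic}. The second statement follows from Propositions \ref{classification}, \ref{rigidity} and \ref{formula}.
\end{proof}

The constant is fixed by one number: by Proposition \ref{formula}, the function acting on $\triangle^nv$ in $b_n$ has the value $(-1)^{n+1}\pi\,n\cdot n!/(2n+1)!$ at $(1,1)$. The next theorem describes what happens when some of the relations are left out.

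\begin{theorem}\label{sharp}
Consider admissible local expressions of order $2n$.
\begin{enumerate}
\item The common solutions of \eqref{G} and \eqref{Cf} form an infinite dimensional space.
\item The dimension of the space of solutions of \eqref{S} is the coefficient of $q_1^nq_2^n$ in $\prod_{a+b\geq2}(1-q_1^aq_2^b)^{-1}$. It equals $1,3,8$ for $n=1,2,3$.
\item For $n=1,2$, the only solution of \eqref{S} that agrees with $b_n$ on scalar valued functions $v$ is $b_n$. For every $n\geq10$ there are others.
\end{enumerate}
\end{theorem}

\begin{proof}
These are Propositions \ref{infinite}, \ref{classification} and \ref{classical}, respectively.
\end{proof}

\section{Gradients and holomorphic changes of coordinates}\label{tools}

\subsection{The action of cyclic groups}

The following lemma expresses in terms of symbols the cyclic structure found in \cite[\S4]{CF} and \cite{Liu2}.

\begin{lemma}\label{cyclic}
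If $A$ has positive order, then
\begin{equation}\label{gradsymbol}
(\grad A)_m(y_0,\dots,y_m)=\sum_{j=0}^mA_{m+1}(y_j,\dots,y_m,y_0,\dots,y_j).
\end{equation}
An admissible expression whose symbols are all cyclically invariant satisfies \eqref{G}. For $n\geq2$ the converse holds.
\end{lemma}

\begin{proof}
Both sides of \eqref{gradsymbol} vanish for $m=0$. Let $m\geq1$, and assume that $A$ is polynomial. The formula defining the gradient holds in any algebra with an invariant trace, so we may apply it to matrices with $v=X$ and $w=e_{m0}$. By \eqref{opitz} its right side is $(\grad A)_m$. By \eqref{paths} its left side is the sum over the closed paths that use the step from $m$ to $0$ exactly once. This is \eqref{gradsymbol}.

For $A=vF$ we have
\[
A_{m+1}(y_0,\dots,y_{m+1})=x_0F_{m+1}(y_0,\dots,y_{m+1})+F_m(y_1,\dots,y_{m+1}).
\]
If the symbols of $F$ are cyclically invariant, \eqref{D} shows that $F_{m+1}(y_j,\dots,y_j)=\partial_{x_j}F_m(y_0,\dots,y_m)$. Hence
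\[
(\grad(vF))_m=\Big(m+1+\sum_jx_j\partial_{x_j}\Big)F_m=(1-n)F_m .
\]
The converse holds because the right side of \eqref{gradsymbol} is cyclically invariant.
\end{proof}

\subsection{Conformal covariance}

Let $\zeta$ be the complex coordinate of the plane. For a biholomorphic map $f$ between open sets and a positive matrix valued function $v$, put $v^f=|f'|^2\,v\circ f$.

\begin{lemma}\label{witt}
Let $F$ have order $2n$, and suppose that $F[v^f]=F[v]\circ f$ for all $f$ and $v$. Then $F$ is admissible and satisfies \eqref{Cf}.
\end{lemma}

\begin{proof}
The maps $f(\zeta)=c\zeta$ give admissibility. For $f(\zeta)=\zeta+\vep\zeta^{k+1}$, the value $F[v^f](0)$ is independent of the complex parameter $\vep$. At $\vep=0$ we have $\partial_\vep v^f=\partial_\zeta(\zeta^{k+1}v)$, and
\[
\partial_\zeta^{a+1}\partial_{\bar\zeta}^b(\zeta^{k+1}v)(0)=\frac{(a+1)!}{(a-k)!}\,\partial_\zeta^{a-k}\partial_{\bar\zeta}^bv(0).
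\]
Since $\partial=-2i\partial_\zeta$, we obtain $(-2i)^k(L_kF)[v](0)=0$ for all $v$, so $L_kF=0$. The derivative in $\bar\vep$ gives $\bar L_kF=0$.
\end{proof}

\begin{proposition}\label{infinite}
The admissible solutions of \eqref{G} and \eqref{Cf} form an infinite dimensional space.
\end{proposition}

\begin{proof}
Let $\phi(x_0,\dots,x_{2n})$ be smooth, homogeneous of degree $1-3n$, and supported in the region $\max(x_0,x_{2n})<x_1<\dots<x_{2n-1}$. Put
\[
A[v]=\sum_{i_1,\dots,i_n}\phi(v)(\delta_{i_1}v,\delta_{i_1}v,\dots,\delta_{i_n}v,\delta_{i_n}v).
\]
In $A[v^f]$, a term in which $|f'|^2$ is differentiated involves the restriction of $\phi$ to some hyperplane $x_{j-1}=x_j$, and therefore vanishes. The remaining terms give $A[v^f]=|f'|^2A[v]\circ f$. Taking compactly supported variations, we find that $F=\grad A$ satisfies $F[v^f]=F[v]\circ f$. By Lemmas \ref{cyclic} and \ref{witt}, $F$ is an admissible solution of \eqref{G} and \eqref{Cf}. For $x_0<\dots<x_{2n-1}$, formula \eqref{gradsymbol} gives
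\[
F_{2n-1}=\phi(x_0,\dots,x_{2n-1},x_0)\prod_{j=1}^np_{2j-1}\cdot p_{2j},\qquad P_{2n}=P_0 .
\]
These functions span an infinite dimensional space.
\end{proof}

\section{Calculation of the terms $a_{2n}$}\label{calculation}

Let $\langle P\rangle$ denote the unit mass at $P\in\R^2$. For $t\in\R_{>0}^{m+1}$ put
\[
\nu=\sum_{j=0}^mt_j\langle P_j\rangle,\qquad T=\sum_{j=0}^mt_j,\qquad \tau_j=t_0+\dots+t_{j-1}.
\]
We give the moment $\mu_\beta=\int P^\beta d\mu$ of a probability measure $\mu$ the weight $|\beta|$. For a polynomial $R$ of weight $2n$ in the $\mu_\beta$, $\beta\neq0$, we define
\begin{equation}\label{FR}
F^R_m(y_0,\dots,y_m)=(-1)^m\int_{\R_{>0}^{m+1}}e^{-t\cdot x}\,T^{n-1}R(\nu/T)\,dt .
\end{equation}
These functions are symmetric, and homogeneous of degree $-n-m$ in $x$. They satisfy \eqref{D}, because for $P_{j-1}=P_j$ the measure $\nu$ depends on $t_{j-1},t_j$ only through their sum $u$, and
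\[
\int_0^ue^{-sx_{j-1}-(u-s)x_j}\,ds=-\frac{e^{-ux_{j-1}}-e^{-ux_j}}{x_{j-1}-x_j}.
\]
If $R$ is translation invariant, they are therefore the symbols of a local expression $F^R$. An example is a power of the variance $\Var(\mu)=\int|P|^2d\mu-|\int P\,d\mu|^2$.

\begin{proposition}\label{formula}
We have
\[
b_n=\frac{(-1)^n\pi}{n!\,(n-1)!}\,F^{\Var^n}.
\]
In particular, all the symbols of $b_n$ are symmetric.
\end{proposition}

\begin{proof}
We start from the standard formula \cite[\S8]{CF}
\begin{equation}\label{seeley}
a_{2n}=\frac1{2\pi i}\int_{\R^2}\int_\gamma e^{-\lambda}r_{2n}(\xi,\lambda)\,d\lambda\,d\xi .
\end{equation}
Here $\sum r_j$ is the symbol of the parametrix of $\triangle_\vphi-\lambda$ in the calculus of \cite{Co}, with $r_j(c\xi,c^2\lambda)=c^{-2-j}r_j(\xi,\lambda)$, and $\gamma$ surrounds $[0,\infty)$ clockwise. By homogeneity $\int r_{2n}(\xi,\lambda)\,d\xi$ is a multiple of $(-\lambda)^{-n}$, so
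\[
a_{2n}=\frac1{(n-1)!}\int r_{2n}(\xi,-1)\,d\xi .
\]
Let $q=\sum q_j$ be the formal solution of
\begin{equation}\label{qeq}
(|\xi|^2+v+2\xi\cdot\delta+\triangle)\,q=1,
\end{equation}
where $q_j(\xi)$ is a local expression of order $j$. It is a symbol of order at most $-2-j$ in $\xi$. Since $\triangle_\vphi+1=v^{-1/2}(\triangle+v)v^{-1/2}$, the composition rule gives
\[
r_{2n}(\xi,-1)=\sum_{j+|\beta|=2n}\frac1{\beta!}\,v^{1/2}\,\partial_\xi^\beta q_j\;\delta^\beta(v^{1/2}).
\]
The terms with $\beta\neq0$ have integral zero. Hence $(n-1)!\,b_n=\int q_{2n}\,d\xi$.

Evaluate \eqref{qeq} at the matrix $X$ of \eqref{opitz}. In the last column we get
\[
(|\xi|^2+x_m)q_{mm}=1,\qquad (|\xi+P_a-P_m|^2+x_a)q_{am}+q_{a+1,m}=0\quad(a<m).
\]
Thus the $m$-th symbol of $q$ is the Taylor series in $P$ of $(-1)^m\prod_a(|\xi+P_a-P_m|^2+x_a)^{-1}$. For $m\geq1$, writing each factor as an integral of an exponential and performing the Gaussian integral gives
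\[
\int_{\R^2}\prod_{a=0}^m\frac1{|\xi+P_a|^2+x_a}\,d\xi=\int_{\R_{>0}^{m+1}}\frac\pi T\,e^{-t\cdot x-T\Var(\nu/T)}\,dt .
\]
Both sides may be differentiated in $P$ under the integral sign. The terms of degree $2n$ give the result.
\end{proof}

\begin{proposition}\label{covariance}
We have $b_n[v^f]=b_n[v]\circ f$. Hence $b_n$ is admissible and satisfies \eqref{Cf}.
\end{proposition}

\begin{proof}
The statement is local, so we may assume that $v$ is defined on the ordinary torus. The operator $v^{-1}\triangle=v^{-1/2}\triangle_\vphi v^{1/2}$ has positive definite leading symbol, and is selfadjoint for the Hermitian metric $v$. On the diagonal, the heat kernel of such an operator has an expansion whose coefficients are given in every coordinate chart by the formula \eqref{seeley}, up to the factor $(2\pi)^{-2}$; see \cite[\S1.7]{Gil}. In the coordinate $\zeta$, the coefficient of $t^{n-1}$ is thus a fixed multiple of the density $b_n[v]\,v\,|d\zeta|^2$. The map $f$ pulls the operator back to $(v^f)^{-1}\triangle$. Therefore $b_n[v^f]\,v^f=|f'|^2(b_n[v]\,v)\circ f$. Now cancel $v^f$ and apply Lemma \ref{witt}.
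\end{proof}

\section{Solutions of the permutation relations}\label{permutation}

In this section we show that \eqref{FR} gives all the solutions of \eqref{S}. We shall use the following elementary fact.

\begin{lemma}\label{moments}
A polynomial in the moments, of weight at most $N$, that vanishes on all probability measures with at most $N+1$ atoms is zero.
\end{lemma}

\begin{proof}
Suppose that the monomial $\mu_{\beta_1}\cdots\mu_{\beta_r}$ occurs, so that $r\leq N$. Evaluate the polynomial at $\sum_{i=1}^rt_i\langle P_i\rangle+(1-\sum t_i)\langle0\rangle$. Only this monomial contributes to the coefficient of $\prod t_iP_i^{\beta_i}$, and its contribution is nonzero.
\end{proof}

\begin{proposition}\label{classification}
The map $R\mapsto F^R$ is an isomorphism from the space of translation and rotation invariant polynomials of weight $2n$ in the moments onto the space of admissible solutions of \eqref{S}. The dimension of this space is the one stated in Theorem \ref{sharp}.
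\end{proposition}

\begin{proof}
Let $\mathcal F$ be the space of sequences $(F_m)_{m\leq2n+1}$ of smooth symmetric functions that satisfy \eqref{D}, are homogeneous of degree $-n-m$ in $x$, and are homogeneous polynomials of degree $2n$ in $P$. We do not require translation or rotation invariance. We first show that every element of $\mathcal F$ has the form \eqref{FR}.

Call the \emph{length} of a monomial in the $P_j$ the number of indices $j$ that occur in it. Let $r\leq 2n$ be the largest length occurring in a given nonzero element of $\mathcal F$. Fix nonzero multi-indices $\beta_1,\dots,\beta_r$, and let $c_k(x_1,\dots,x_r;u_1,\dots,u_k)$ be the coefficient of $P_1^{\beta_1}\cdots P_r^{\beta_r}$ in
\[
F_{r+k-1}\big((x_1,P_1),\dots,(x_r,P_r),(u_1,0),\dots,(u_k,0)\big).
\]
It is defined for $k\leq 2n+2-r$, in particular for $k=0,1,2$. By \eqref{D},
\begin{equation}\label{ck}
c_k(x;u_1,\dots,u_k)=c_1(x;[u_1,\dots,u_k]),\qquad k\geq1 .
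\end{equation}
Again by \eqref{D}, differentiation in $x_i$ amounts to repeating the argument $(x_i,P_i)$. The exponent $\beta_i$ is then shared between the two copies. Since there are no monomials of length $r+1$, it goes entirely to one of them. Using the symmetry, we obtain
\begin{equation}\label{ode}
\partial_{x_i}c_0(x)=2c_1(x;x_i),\qquad \partial_{x_i}c_1(x;u)=2\,\frac{c_1(x;u)-c_1(x;x_i)}{u-x_i}.
\end{equation}
Put $\Gamma(x;u)=c_1(x;u)\prod_l(u-x_l)^2$. The second equation gives
\[
\partial_{x_i}\Gamma=-2c_1(x;x_i)\,(u-x_i)\prod_{l\neq i}(u-x_l)^2,
\]
which is a polynomial in $u$ of degree less than $2r$. Hence $\partial_u^{2r}\Gamma$ does not depend on $x$. By homogeneity it equals $Cu^{-n-r}$ for a constant $C$.

Suppose that $C=0$. For distinct $x_1,\dots,x_r$, the function $\Gamma$ is then a polynomial in $u$ of degree less than $2r$ with $r$ double zeros. So $c_1=0$, and $c_k=0$ for $k\geq1$ by \eqref{ck}. By \eqref{ode}, $c_0$ is constant. It is homogeneous of degree $1-n-r<0$, so it vanishes too. Thus the functions $c_k$ are determined by the number $C$.

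For $R=\mu_{\beta_1}\cdots\mu_{\beta_r}$, the functions $F^R_m$ contain no monomials of length greater than $r$. The exponents of their monomials of length $r$ are the rearrangements of $(\beta_1,\dots,\beta_r)$, and the coefficients are, up to sign, Laplace transforms of positive functions. So the constant $C$ of $F^R$ is not zero. Subtracting a multiple of $F^R$ removes the monomials with these exponents and does not affect the other monomials of length $r$. By induction on $r$, every element of $\mathcal F$ is of the form $(F_m^R)$.

By the injectivity of the Laplace transform and Lemma \ref{moments}, $R$ is unique, and it is invariant under translations and rotations if and only if the $F_m^R$ with $m\leq 2n+1$ are. Since a local expression of order $2n$ is determined by these symbols, the first assertion follows.

The translation invariant polynomials are the polynomials in the central moments of weight at least $2$. In a complex coordinate $z$ on $\R^2$, these are the central moments $\kappa_{ab}$ of $z^a\bar z^b$ with $a+b\geq2$. A monomial of weight $2n$ in the $\kappa_{ab}$ is rotation invariant exactly when its indices add up to $(n,n)$. This gives the dimension.
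\end{proof}

For $n=1$ the space is spanned by $\Var$. Thus the modular curvature of \cite{CM,FK} is determined, up to a factor, by the permutation relations alone.

\section{Solutions of the conformal relations}\label{conformal}

Write $z=P^1-iP^2$ and $\bar z=P^1+iP^2$, and treat $z$ and $\bar z$ as independent variables. Fix an admissible solution $F=F^R$ of \eqref{S}. For a finite positive measure $\nu$ of finite support put
\[
M_{ab}=\int z^a\bar z^b\,d\nu,\qquad \Phi(\nu)=M_{00}^{\,n-1}R(\nu/M_{00}).
\]
Then $\Phi$ is a polynomial in $M_{00}^{-1}$ and the $M_{ab}$. It has weight $(n,n)$ if $M_{ab}$ is given the weight $(a,b)$, and it is invariant under translations of $z$ and of $\bar z$ separately. We denote its partial derivatives by $\Phi_{ab}$ and $\Phi_{ab,cd}$, and put
\[
\psi=\sum\Phi_{ab,cd}(\nu)\,z_0^a\bar z_0^b\,z_1^c\bar z_1^d=\partial_{t_0}\partial_{t_1}\Phi\big(\nu+t_0\langle P_0\rangle+t_1\langle P_1\rangle\big)\Big|_{t_0=t_1=0}.
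\]
In this section $\partial_0,\partial_1$ are the derivatives in $z_0,z_1$, and $D=\partial_0+\partial_1$.

\subsection{Differential equations in two points}

\begin{lemma}\label{twopoint}
If $L_kF=0$, then $\Omega_k\psi=0$, where
\[
\Omega_k=(z_0-z_1)\big(D^{k+1}-\partial_0^{k+1}-\partial_1^{k+1}\big)+(k+1)\big(\partial_0^k-\partial_1^k\big).
\]
\end{lemma}

\begin{proof}
We first compute the symbols of $L_kF$. In \eqref{taylor}, $L_k$ acts on the derivatives of $w$ by the rule \eqref{Lk}, except that $L_k(\partial^kw)$ contains the additional term $(k+1)!\,x$. With $\eta_j=z_{j-1}-z_j$, the rule \eqref{Lk} sends $\eta_j^a$ to $\partial_{\eta_j}^{k+1}\eta_j^{a+1}$. Therefore
\begin{multline}\label{Lsymbol}
(L_kF)_m=\sum_{j=1}^m\big(\eta_j\partial_{\eta_j}^{k+1}+(k+1)\partial_{\eta_j}^k\big)F_m\\
+(k+1)\sum_{j=0}^mx_j\,\partial_q^kF_{m+1}(y_0^q,\dots,y_j^q,y_j,\dots,y_m)\Big|_{q=0},
\end{multline}
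where $y^q$ is obtained from $y$ by adding $q$ to $z$. This holds for polynomial expressions, hence for all.

We insert \eqref{FR}. Line up the atoms of $\nu=\sum t_j\langle P_j\rangle$ in the order of their indices. For $0\leq s\leq T$, let $\nu^{s,q}$ be obtained by adding $q$ to $z$ on the first $s$ units of mass, and put $\Phi^{(k)}(s)=\partial_q^k\Phi(\nu^{s,q})|_{q=0}$. Then $\partial_{\eta_j}^k\Phi(\nu)=\Phi^{(k)}(\tau_j)$, and
\[
F_{m+1}(y_0^q,\dots,y_j^q,y_j,\dots,y_m)=(-1)^{m+1}\int e^{-t\cdot x}\int_{\tau_j}^{\tau_{j+1}}\Phi(\nu^{s,q})\,ds\,dt .
\]
Integration by parts replaces the factor $x_j$ in \eqref{Lsymbol} by $\partial_{t_j}$. There is no boundary term, since the inner integral vanishes at $t_j=0$. So $(-1)^m(L_kF)_m$ is the Laplace transform of
\[
\Lambda=\sum_{j=1}^m\Big(\eta_j\Phi^{(k+1)}(\tau_j)+(k+1)\Phi^{(k)}(\tau_j)\Big)-(k+1)\sum_{j=0}^m\partial_{t_j}\int_{\tau_j}^{\tau_{j+1}}\Phi^{(k)}(s)\,ds ,
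\]
and $L_kF=0$ implies $\Lambda=0$.

Let $m\geq2$, and exchange $(t_0,P_0)$ with $(t_1,P_1)$. For $s\geq\tau_2$ this does not change $\nu^{s,q}$. Hence all the terms of $\Lambda$ with $j\geq2$ are unchanged, except for the part $z_1\Phi^{(k+1)}(\tau_2)$ of $\eta_2\Phi^{(k+1)}(\tau_2)$. It follows that
\begin{multline}\label{Lambda01}
(z_0-z_1)\Phi^{(k+1)}(t_0)+z_1\Phi^{(k+1)}(t_0+t_1)\\
+(k+1)\Big(\Phi^{(k)}(t_0)-\partial_{t_0}\int_0^{t_0}\Phi^{(k)}(s)\,ds-\partial_{t_1}\int_0^{t_1}\Phi^{(k)}(t_0+s)\,ds\Big)
\end{multline}
is invariant under the exchange.

Expand \eqref{Lambda01} at $t_0=t_1=0$, with the other atoms fixed, and take the coefficient of $t_0t_1$. It comes from the terms of $\Phi(\nu^{s,q})$ that are bilinear in the masses belonging to the first two atoms. For $s\leq t_0$, these terms contribute $st_1\partial_0^k\psi$ to $\Phi^{(k)}(s)$. For $s\leq t_1$, they contribute $t_0sD^k\psi+t_0(t_1-s)\partial_0^k\psi$ to $\Phi^{(k)}(t_0+s)$. The coefficient is therefore
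\[
\Big((z_0-z_1)\partial_0^{k+1}+z_1D^{k+1}-(k+1)(D^k+\partial_0^k)\Big)\psi .
\]
Since $\psi$ is invariant under the exchange, subtracting the exchanged expression gives $\Omega_k\psi=0$. This holds at every measure of finite support. By Lemma \ref{moments} it holds identically in the $M_{ab}$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{rigidity}
If $F^R$ is admissible and satisfies \eqref{Cf}, then $R$ is a multiple of $\Var^n$.
\end{proposition}

\begin{proof}
We use Lemma \ref{twopoint} for $k=1$ and $k=3$. A direct calculation gives
\begin{gather*}
\Omega_1=2\big((z_0-z_1)\partial_0\partial_1+\partial_0-\partial_1\big),\qquad \partial_0\partial_1\Omega_1=2(z_0-z_1)\partial_0^2\partial_1^2,\\
\Omega_3=(2D^2-\partial_0\partial_1)\Omega_1-4(\partial_0-\partial_1)\partial_0\partial_1 .
\end{gather*}
Let $f(z_0,z_1)$ be a polynomial annihilated by $\Omega_1$ and $\Omega_3$, and let $\chi=\partial_0\partial_1f$. Then $\partial_0\partial_1\chi=0$ and $\partial_0\chi=\partial_1\chi$, so $\chi$ is a linear combination of $1$ and $z_0+z_1$. If $\chi=0$, then $\Omega_1f=0$ gives $\partial_0f=\partial_1f$, and $f$ is such a combination. The common kernel thus has dimension at most four. One checks that it is
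\[
\mathcal K=\operatorname{span}\{1,\ z_0+z_1,\ z_0z_1,\ \omega\},\qquad \omega=z_0^3+z_1^3-3z_0z_1(z_0+z_1).
\]
The same argument applies to $\bar L_1$ and $\bar L_3$. Hence $\psi\in\mathcal K\otimes\overline{\mathcal K}$ for every $\nu$.

We show that $\omega$ does not occur. Its coefficient in $\psi$ is
\[
g=\sum_{b,d}\Phi_{3b,0d}\,\bar z_0^b\bar z_1^d=-\frac13\sum_{b,d}\Phi_{2b,1d}\,\bar z_0^b\bar z_1^d .
\]
The monomials $z_0^3z_1^c$ with $c\geq1$, and the monomial $z_0^2$, do not occur in $\mathcal K$. So $\Phi_{3b,ce}=0$ for $c\geq1$, and $\Phi_{2b,0e}=0$. By the first formula for $g$, it does not depend on the $M_{ce}$ with $c\geq1$. By the second, it does not depend on the $M_{0e}$. Thus $g$ has constant coefficients. Since $\Phi_{3b,0d}$ has weight $(n-3,n-b-d)$, either $g=0$, or $n=3$ and $g$ is a homogeneous cubic. Now $\psi$ is invariant under a simultaneous translation of $\bar z_0$, $\bar z_1$ and $\nu$ in the direction $\bar z$. So $g$ is a multiple of $(\bar z_0-\bar z_1)^3$. But $g$ lies in $\overline{\mathcal K}$, whose elements are symmetric. Hence $g=0$. In the same way $\bar\omega$ does not occur.

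Consequently $\psi$ has degree at most one in each of its four variables. If $a\geq2$ or $b\geq2$, then $\Phi_{ab}$ is constant, and by its weight it vanishes unless $(a,b)=(n,n)$. So
\[
\Phi=cM_{nn}+\Psi(M_{00},M_{10},M_{01},M_{11}),
\]
where we may take $c=0$ if $n=1$. If $n\geq2$, apply the generator $\sum aM_{a-1,b}\,\partial/\partial M_{ab}$ of the translations. We get $cnM_{n-1,n}$ plus a function of the four arguments of $\Psi$, so again $c=0$. Thus $R$ depends only on the mean and the variance. Being translation invariant and of weight $2n$, it is a multiple of $\Var^n$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Comparison with the commutative case}\label{commutative}

It is natural to hope that $a_{2n}$ is the only solution of the permutation relations that reduces to the classical heat coefficient. This is true in the orders treated in \cite{CM,CF}, and false in general.

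\begin{proposition}\label{classical}
For $n=1,2$, an admissible solution of \eqref{S} that vanishes on all scalar valued functions $v$ is zero. For every $n\geq10$ there is a nonzero such solution.
\end{proposition}

\begin{proof}
For a symmetric and translation invariant polynomial $f(P_0,\dots,P_m)$ put
\[
(\Theta_mf)(p_1,\dots,p_m)=\sum_{\sigma\in S_m}f\big(0,\ p_{\sigma(1)},\ p_{\sigma(1)}+p_{\sigma(2)},\ \dots,\ p_1+\dots+p_m\big).
\]
Let $\Sigma_m$ be the simplex $T=1$, with the measure $dt_1\cdots dt_m$. At $x_0=\dots=x_m=1$, the symbol $F^R_m$ is a nonzero multiple of $f_m=\int_{\Sigma_m}R(\nu)$. Put $Y_m=\Theta_mf_m$. Subdividing the cube into $m!$ simplices gives
\begin{equation}\label{Y}
Y_m=\int_{[0,1]^m}R(\nu_u)\,du,
\end{equation}
where $\nu_u$ is the image of the Lebesgue measure on $[0,1]$ under $s\mapsto\sum_{u_j>s}p_j$. In particular $Y_m|_{p_m=0}=Y_{m-1}$.

For commuting $w$, the term of degree $m$ in the expansion \eqref{taylor} at $x=1$ vanishes if and only if $Y_m=0$. So all the $Y_m$ vanish if $F^R$ vanishes on scalar functions. Conversely, if $Y_{2n}=0$, then $F^R[v]$ vanishes at every point where the scalar function $v$ equals $1$, and by homogeneity everywhere.

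\smallskip
\emph{The cases $n=1,2$.} For $R=\Var$ we have $Y_1=|p_1|^2/6\neq0$. For $n=2$ write $R=a\kappa_{22}+b\kappa_{11}^2+c\kappa_{20}\kappa_{02}$, and suppose that all the $Y_m$ vanish. Let $e$ be a unit vector. From \eqref{Y} and the law of large numbers,
\[
Y_1(e)=\frac a{15}+\frac{b+c}{30},\qquad \lim_{m\to\infty}Y_m\Big(\frac em,\dots,\frac em\Big)=\frac a{80}+\frac{b+c}{144}.
\]
So $a=b+c=0$, and $R$ is $4b$ times the determinant of the covariance matrix. This determinant is positive for three noncollinear atoms. Hence $Y_2=0$ forces $b=0$.

\smallskip
\emph{The case $n\geq10$.} Consider the following spaces of $O(2)$-invariant polynomials of weight or degree $2n$. The space $\mathcal R$ consists of the polynomials in the central moments. The space $\mathcal S_m$ consists of the symmetric translation invariant polynomials in $P_0,\dots,P_m$. The space $\mathcal T_m$ consists of the symmetric polynomials on the subspace $p_0+\dots+p_m=0$. Restriction to $\sum P_j=0$ shows that $\dim\mathcal S_m=\dim\mathcal T_m$. The sum defining $\Theta_m$ is a sum over the cyclic orderings of $p_0,\dots,p_m$, so $\Theta_m$ maps $\mathcal S_m$ to $\mathcal T_m$.

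The symmetric polynomials in several vectors are generated by the power sums $\sum_jp_j^\beta$; see \cite[Chapter II, \S3]{We}. Substituting power sums for central moments, and averaging over $O(2)$, we see that $\dim\mathcal T_{2n}\leq\dim\mathcal R$, and that the restriction map $\mathcal T_{2n}\to\mathcal T_3$ is onto. Suppose that $R\mapsto Y_{2n}$ is injective on $\mathcal R$. Then it is onto $\mathcal T_{2n}$, so $R\mapsto Y_3=\Theta_3f_3$ is onto $\mathcal T_3$, and $\Theta_3$ is bijective. It therefore suffices to find a nonzero element in the kernel of $\Theta_3$.

We use the odd period polynomial of the cusp form of weight $12$ (see \cite{KZ}),
\[
r(a,b)=ab\,(a^2-b^2)^2(a^2-4b^2)(4a^2-b^2).
\]
It is symmetric, it is odd in each variable, and it satisfies the period relation
\begin{equation}\label{period}
r(a,b)=r(a,a+b)+r(a+b,b).
\end{equation}
Imitating the Dehn invariant of a tetrahedron, define $f\in\mathcal S_3$ by
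\[
f=\sum_{i<j}|P_j-P_i|^{2n-20}\;r\big(\det(P_j-P_i,P_k-P_i),\ \det(P_j-P_i,P_l-P_i)\big),
\]
where $\{i,j,k,l\}=\{0,1,2,3\}$. If the four points are the vertices and the center of an equilateral triangle, the three inner edges contribute zero, and each side contributes the same nonzero multiple of $r(1,3)\neq0$. So $f\neq0$.

We group the terms of $\Theta_3f$ according to the edge vector $e$, and write $d_j=\det(e,p_j)$. Up to permutations there are three cases. Apart from the factor $|e|^{2n-20}$, their contributions are
\begin{align*}
e&=p_1: && 2\big(r(d_2,d_2+d_3)+r(d_3,d_2+d_3)-r(d_2,d_3)\big),\\
e&=p_1+p_2: && r(d_1,d_3)+r(d_2,d_3)+r(d_1,-d_3)+r(d_2,-d_3),\\
e&=p_1+p_2+p_3: && -2\big(r(d_1,d_2)+r(d_2,d_3)+r(d_3,d_1)\big).
\end{align*}
The first vanishes by \eqref{period}, and the second because $r$ is odd. The third vanishes by \eqref{period}, since $d_1+d_2+d_3=0$ in that case. Hence $\Theta_3f=0$.
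\end{proof}

\section{General structure of the local functions}\label{structure}

We return to the variable $h$ and write, as in \cite{CF},
\begin{equation}\label{Kalpha}
a_{2n}=e^{(n-1)h}\sum_m\sum_\alpha K_\alpha(\nabla,\dots,\nabla)\big(\delta^{\alpha_1}(h)\cdots\delta^{\alpha_m}(h)\big),
\end{equation}
with nonzero $\alpha_j$ and $\sum|\alpha_j|=2n$. For $n=2$, each of the functions $K_1,\dots,K_{20}$ is $-2^mK_\alpha$ for the corresponding $\alpha$. We use the variables
\[
x_j=e^{-h_j},\qquad s_j=h_j-h_{j-1},
\]
and for $0\leq i<j\leq m$ we put
\[
s_{ij}=s_{i+1}+\dots+s_j,\qquad N_{ij}=|\alpha_{i+1}|+\dots+|\alpha_j| .
\]

\subsection{A formula for $K_\alpha$}

We have
\begin{equation}\label{W}
T^2\Var(\nu/T)=\sum_{i<j}t_it_j|P_i-P_j|^2=\sum_{a,b=1}^mC_{ab}\;p_a\cdot p_b,
\end{equation}
where $C_{ab}=C_{ba}=\tau_a(T-\tau_b)$ for $a\leq b$. Let $w_\alpha(t)$ be the coefficient of $p_1^{\alpha_1}\cdots p_m^{\alpha_m}$ in the $n$-th power of \eqref{W}. It is homogeneous of degree $2n$. As a polynomial in $T,\tau_1,\dots,\tau_m$, it has degree at most $|\alpha_l|$ in $\tau_l$. It vanishes if $\alpha_1+\dots+\alpha_m$ has an odd entry. Otherwise, since \eqref{W} becomes $-|\sum\tau_ap_a|^2$ at $T=0$,
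\begin{equation}\label{top}
w_\alpha|_{T=0}=c_\alpha\prod_l\tau_l^{|\alpha_l|},\qquad c_\alpha\neq0 .
\end{equation}

Let $g(u)=u^n\log u$. For a homogeneous polynomial $w$ of degree $2n$, the Hermite--Genocchi formula gives
\begin{equation}\label{HG}
w(\partial_x)\,g[x_0,\dots,x_m]=(-1)^{n+m-1}n!\int_{\R_{>0}^{m+1}}e^{-t\cdot x}\,T^{-n-1}w(t)\,dt .
\end{equation}
Let $H=\diag(h_0,\dots,h_m)+\sum e_{j-1,j}$ and $E=e^{-H}$, so that
\[
E_{ab}=\sum_{c=a}^bx_c\prod_{a\leq l\leq b,\ l\neq c}(h_c-h_l)^{-1}.
\]
In the sums below, $S$ runs over the sets $\{0=i_0<\dots<i_r=m\}$, and $E_S=E_{i_0i_1}\cdots E_{i_{r-1}i_r}$. Evaluate \eqref{Kalpha} at $h=H$, and take the coefficient of $p_1^{\alpha_1}\cdots p_m^{\alpha_m}$ in the $(0,m)$ entry. By \eqref{paths}, \eqref{HG} and Proposition \ref{formula},
\begin{equation}\label{J}
K_\alpha=-\frac{\pi\,x_0^{n-1}\sqrt{x_0x_m}}{n!^2\,(n-1)!}\;J,\qquad J=\sum_SE_S\;w_\alpha(\partial_x)\,g[x_S].
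\end{equation}
The off-diagonal entries of the two factors $v^{1/2}$ do not contribute, since they give terms without $p_1$ or without $p_m$.

The functions $h_l$ and $x_l$ are algebraically independent, so we may regard $J$ as an element of $\Q(h,x)$. We have
\[
w_\alpha(\partial_x)g[x_S]=A_S-\sum_{l\in S}h_lB_{S,l},\qquad B_{S,l}=w_\alpha(\partial_x)\,\frac{x_l^n}{\prod_{k\in S\setminus\{l\}}(x_l-x_k)},
\]
with $A_S\in\Q(x)$. Let $i,j\in S$. Since $\sum_lB_{S,l}=0$, the sum $B_{S,i}+B_{S,j}$ is regular along $x_i=x_j$. Since \eqref{HG} is analytic, $A_S+B_{S,i}\log(x_i/x_j)$ is regular there as well. Therefore, for $d\geq1$,
\begin{equation}\label{orders}
\begin{gathered}
\text{if $B_{S,i}$ has a pole of order $d+1$ along $x_i=x_j$,}\\
\text{then $A_S$ has a pole of order $d$ there.}
\end{gathered}
\end{equation}
Finally, $E_S$ is homogeneous of degree $-m$ in $h$. So the components of $J$ of degrees $-m$ and $1-m$ in $h$ are
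\[
J'=\sum_SE_SA_S,\qquad J''=-\sum_S\sum_{l\in S}h_lE_SB_{S,l}.
\]

\subsection{The denominators}

\begin{theorem}\label{denominators}
If $\alpha_1+\dots+\alpha_m$ has an odd entry, then $K_\alpha=0$. Otherwise
\[
K_\alpha(s_1,\dots,s_m)=\frac{\pi\,e^{(s_1+\dots+s_m)/2}\;Q_\alpha}{\prod_{0\leq i<j\leq m}s_{ij}\,(e^{s_{ij}}-1)^{N_{ij}}},
\]
where $Q_\alpha\in\Q[s_1,\dots,s_m,e^{\pm s_1},\dots,e^{\pm s_m}]$ has no factor in common with the denominator.
\end{theorem}

\begin{proof}
The first assertion holds because $w_\alpha=0$. For the second, we must show that $J$ has a pole of order exactly $1$ along $h_i=h_j$, and of order exactly $N_{ij}$ along $x_i=x_j$. By \eqref{J} it has no other poles, apart from $x_l=0$.

\smallskip
\emph{Upper bounds.} At most one factor of $E_S$ has a pole along $h_i=h_j$, and that pole is simple. To treat $x_i=x_j$, introduce auxiliary variables $q_l$, put $\lambda_l=x_l+q_l$, and write
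\[
J=w_\alpha(\partial_q)\sum_lg(\lambda_l)\,\Pi_l\Big|_{q=0},\qquad \Pi_l=\sum_{S\ni l}\frac{E_S}{\prod_{k\in S\setminus\{l\}}(\lambda_l-\lambda_k)} .
\]
Only $\Pi_i$ and $\Pi_j$ can contribute a pole. We treat $\Pi_i$, the other case being the same. In the coordinates $u_l=q_{l-1}-q_l$ and $q_m$, the variable $\tau_l$ acts as $\partial/\partial u_l$. So only the Taylor terms of degree at most $N_{ij}$ in $u'=(u_{i+1},\dots,u_j)$ matter.

Write $\Pi_i=Z/(x_i-x_j+u_{i+1}+\dots+u_j)$. Then $Z$ is regular along $x_i=x_j$, $q=0$. We claim that $Z|_{u'=0}$ is divisible by $x_i-x_j$. This is clear for the terms with $j\notin S$. The terms of $\Pi_i$ with $j\in S$ add up to a product of three sums, over $S\cap[0,i]$, $S\cap[i,j]$ and $S\cap[j,m]$. The outer sums are regular. At $u'=0$, the middle sum is the $(i,j)$ entry of the spectral projection of $E$ for the eigenvalue $x_i$. This is also the spectral projection of $H$ for $h_i$, and so it does not depend on $x$. The claim follows. Expanding the quotient, we see that the terms of degree $d$ in $u'$ have poles of order at most $d$.

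\smallskip
\emph{Lower bounds.} Let $S_0=\{0,i,j,m\}$. We first show that $B_{S_0,i}$ has a pole of order at least $N_{ij}+1$ along $x_i=x_j$. Replace every $x_l$ by $x_l+c$. The coefficient of $c^n$ in $B_{S_0,i}$ is $w_\alpha(\partial_x)\prod_{k\in S_0\setminus\{i\}}(x_i-x_k)^{-1}$. By \eqref{top} it equals
\[
\pm c_\alpha\,\partial_{d_1}^{N_{0i}}\partial_{d_2}^{N_{ij}}\partial_{d_3}^{N_{jm}}\,\frac1{d_1\,d_2\,(d_2+d_3)},
\]
where $d_1=x_0-x_i$, $d_2=x_i-x_j$ and $d_3=x_j-x_m$. The factor $d_1$ and its derivatives are omitted if $i=0$, and the factor $d_2+d_3$ and the derivatives in $d_3$ are omitted if $j=m$. This function has a pole of order $N_{ij}+1$ along $d_2=0$, as required. By \eqref{orders}, $A_{S_0}$ also has a pole along $x_i=x_j$.

For $a<b$, let $\rho_{ab}$ be the residue along $h_a=h_b$, divided by $x_a-x_b$. Then
\[
\rho_{ab}E_{a'b'}=\prod_{a'\leq l\leq b',\ l\neq a,b}(h_b-h_l)^{-1}\quad\text{if }a'\leq a<b\leq b',
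\]
and $\rho_{ab}E_{a'b'}=0$ otherwise. In particular every $\rho_{ij}E_S$ is a polynomial in $x$. Put $\rho=\rho_{0i}\rho_{jm}\rho_{ij}$, where $\rho_{aa}$ is the identity. If $S$ contains $i$ and $j$, then $\rho E_S=0$ unless $S=S_0$, and $\rho E_{S_0}$ is a nonzero function of $h$ alone.

Suppose that $J$ has no pole along $h_i=h_j$. Then $\rho_{ij}J'=0$. The terms of $\rho_{ij}J'$ with $S\not\supset\{i,j\}$ are regular along $x_i=x_j$, so the sum of the other terms is regular too. Applying $\rho_{0i}\rho_{jm}$, we find that $A_{S_0}$ is regular there, a contradiction.

Finally, modulo functions regular along $x_i=x_j$, we have
\[
J''\equiv(h_j-h_i)\sum_{S\supset\{i,j\}}E_SB_{S,i}.
\]
If the pole of $J$ had order less than $N_{ij}$, the same would hold for this sum. Applying $\rho$, we would find that the pole of $B_{S_0,i}$ has order at most $N_{ij}$, again a contradiction.
\end{proof}

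This proves the prediction of \cite[\S10]{CF}, with the exact exponents. The linear equations for the coefficients of $Q_\alpha$ that are predicted there express the smoothness of $K_\alpha$, which follows from \eqref{HG} and \eqref{J}. For $\alpha=((4,0))$, formula \eqref{J} gives
\[
-2K_\alpha(s)=-\frac{2\pi e^{3s/2}\big((e^{2s}+4e^s+1)s-3e^{2s}+3\big)}{s\,(e^s-1)^4},
\]
which is the function $K_2$ of \cite{CF}.

\subsection{Linear relations}

\begin{theorem}\label{linear}
Fix $n$ and $m$, and let the $\gamma_\alpha$ be complex numbers. Then $\sum\gamma_\alpha K_\alpha=0$ if and only if $\sum\gamma_\alpha w_\alpha=0$.
\end{theorem}

\begin{proof}
One direction is clear from \eqref{J}. For the other, put $w=\sum\gamma_\alpha w_\alpha$, define $A_S$ and $B_{S,l}$ with $w$ in place of $w_\alpha$, and suppose that $\sum\gamma_\alpha K_\alpha=0$. Then $\sum_SE_SA_S=0$.

The $E_S$ are linearly independent over $\C(x)$. Indeed, in a nontrivial relation, let $b$ be the largest second element of the sets that occur. The residue along $h_0=h_b$ gives a nontrivial relation of the same kind for the interval $[b,m]$, and we conclude by induction. In particular $A_S=0$ for $S=\{0,1,\dots,m\}$.

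Suppose that $w\neq0$, and write $w=T^kw'$ with $w'|_{T=0}\neq0$. If $k>n$, then $w(\partial_x)g[x_S]=w'(\partial_x)g^{(k)}[x_S]$ is rational in $x$, so it equals $A_S=0$. This contradicts \eqref{HG}. If $k\leq n$, replace every $x_l$ by $x_l+c$ in $B_{S,0}$. The coefficient of $c^{n-k}$ is a nonzero multiple of $w'(\partial_x)\prod_{l\geq1}(x_0-x_l)^{-1}$. Since $w'|_{T=0}$ is a nonzero homogeneous polynomial of positive degree in $t_1,\dots,t_m$, this has a multiple pole along some $x_0=x_l$. By \eqref{orders}, this contradicts $A_S=0$.
\end{proof}

\begin{corollary}\label{a4linear}
The linear relations with constant coefficients among those of the functions $K_1,\dots,K_{20}$ that have the same number of variables are spanned by
\begin{gather*}
K_1=2K_2,\qquad K_5=K_4+\tfrac12K_3,\qquad K_{14}=K_{12}+K_{13},\qquad K_{15}=K_8+K_9,\\
K_{16}=K_{10}+K_{11},\qquad K_{20}=K_{17}+K_{18}+K_{19},\\
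K_{10}=2K_{11},\qquad K_{18}=K_{19}.
\end{gather*}
\end{corollary}

\begin{proof}
Squaring \eqref{W} gives the first six relations, and attaches the following polynomials to the remaining functions:
\begin{align*}
K_2&:\ C_{11}^2, & K_3&:\ 8C_{12}^2, & K_4&:\ 2C_{11}C_{22},\\
K_6&:\ 4C_{12}C_{22}, & K_7&:\ 4C_{11}C_{12}, & K_8&:\ 4C_{12}C_{33},\\
K_9&:\ 8C_{13}C_{23}, & K_{10}&:\ 8C_{12}C_{23}, & K_{11}&:\ 4C_{13}C_{22},\\
K_{12}&:\ 4C_{11}C_{23}, & K_{13}&:\ 8C_{12}C_{13}, & K_{17}&:\ 8C_{12}C_{34},\\
K_{18}&:\ 8C_{13}C_{24}, & K_{19}&:\ 8C_{14}C_{23}.
\end{align*}
The last two relations are the identities $C_{12}C_{23}=C_{13}C_{22}$ and $C_{13}C_{24}=C_{14}C_{23}$.

To see that there are no others, divide by $t_0t_m$. For $m=2$, the monomials $t_1^2$, $t_1t_2$, $t_0t_1$ successively isolate $K_4$, $K_6$, $K_7$, and leave $K_3$. For $m=3$, after $K_{11}$ is removed, the monomials $t_2^2$, $t_1^2$, $t_1t_2$, $t_1t_3$ successively isolate $K_8$, $K_{12}$, $K_{10}$, $K_9$, and leave $K_{13}$. For $m=4$, the polynomials of $K_{17}$ and $K_{18}$ are not proportional.
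\end{proof}

The relations of \cite[Theorem 7.1]{CF} were obtained by inserting into the gradient relations the observed equalities $K_1=2K_2$, $K_{10}=2K_{11}$, $2K_{16}=3K_{10}$ and $K_{18}=K_{19}$, and the fact that each of $K_6$ and $K_7$ occurs in two different kinds of terms. All of these can be read off from \eqref{W} without calculating any of the functions. Rotation invariance accounts for the repetitions of $K_6$ and $K_7$ and for the first six relations of Corollary \ref{a4linear}. The last two come from the factorization $C_{ab}=\tau_a(T-\tau_b)$, that is, from the Markov property of the Brownian bridge. This answers the question raised in \cite[\S12]{CF}.

\section{Conclusions}\label{conclusions}

The functional relations of Connes and Fathizadeh are the cyclic part of a symmetry under all permutations. The cyclic part leaves arbitrary functions undetermined. The full symmetry leaves finitely many constants, as invariance theory does in the commutative case, and conformal covariance reduces them to one. So in every order the relations \eqref{S} and \eqref{Cf}, with one normalization, are sufficient to prove that a proposed formula for $a_{2n}$ is correct. The quadratic form \eqref{W} singled out by these relations also controls the denominators of the local functions and the linear relations among them.

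We have not decided whether the permutation relations and the commutative formula determine $a_{2n}$ for $3\leq n\leq9$. Our uniqueness proof also uses holomorphic changes of coordinates beyond the M\"obius group, through $L_3$, so the corresponding question for tori of higher dimension requires a different argument.

\end{document}
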